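\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{fact}[teo]{Fact}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{ese}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sco}{\mathrm{sc}}
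\newcommand{\wt}{\widetilde}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\title[Principal bundles on families of singular curves]{The line bundles on the moduli stack of principal bundles on families of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

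\begin{document}

\begin{abstract}
Let $G$ be a reductive group and let $C\to S$ be a family of reduced projective curves, with arbitrary singularities, over any locally noetherian base. We describe the line bundles on the moduli stack of $G$-bundles on $C/S$ in terms of line bundles on a stack of torus bundles and of one level for each irreducible component of the fibres. The levels are constrained by a weighted form of Weil reciprocity, which we solve for nodal curves and for reduced bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Picard group of the \emph{moduli stack $\Bun_G(C/S)$ of principal $G$-bundles}, for a reductive group $G$ and a family $\pi:C\to S$ of connected \emph{reduced} projective curves. The singularities of the fibres are arbitrary. The base is any locally noetherian algebraic stack, possibly non-reduced or of mixed characteristic.

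For one smooth curve over an algebraically closed field, this group was computed by Biswas--Hoffmann \cite{BH10}, after the work on semisimple groups in \cite{LS97, BLS98, Tel98}. Faltings \cite{Fa03} treated simply connected groups and smooth families over a noetherian base. Fringuelli--Viviani considered reductive groups, first for the universal smooth curve \cite{FV22} and then for smooth families over a regular and integral quotient stack \cite{FV24}. Their main theorem \cite[Thm.~B]{FV24} expresses the Picard group through that of $\Bun_{G^\ab}(C/S)$ and a lattice of invariant quadratic forms. It assumes either (a) that the derived subgroup $\mathscr D(G)$ is simply connected, or (b) three conditions on the relative Picard scheme of $C/S$.

Less is known for singular curves. Belkale--Fakhruddin \cite{BF19} proved the uniformization theorem for them. For simply connected complex groups, they also computed the Picard group over a fixed singular curve and constructed the line bundles of conformal blocks over $\overline{\mathcal M}_{g,n}$. Compactified universal stacks for $\Gm$ and $\GL_r$ are treated in \cite{MV14, Fri18}.

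We extend \cite[Thm.~B]{FV24} to singular fibres, to arbitrary bases and to all reductive groups.

\medskip

The connected components of the fibres of $\Bun_G(C/S)\to S$ are labelled by a \emph{multidegree} $\delta$, which has one entry in $\pi_1(G)$ for each irreducible component of the curve (see \S\ref{s:BunG}). We write $\Bun_G^\delta(C/S)$ for the corresponding open substack. For a stack $\cX$ over $S$ we put $\RPic\cX:=\coker(\Pic S\to\Pic\cX)$.

Let $C^\circ\subset C$ be the smooth locus of $\pi$, and let $Q(G)$ be the lattice of Weyl-invariant integral quadratic forms on the coroot lattice. Restricting a line bundle to the affine Grassmannian at a variable smooth point gives its \emph{level}, a locally constant function $C^\circ\to Q(G)$. Not every such function is a level, even for $G=\SL_2$.

We call a locally constant function $n:C^\circ\to\bbZ$ a \emph{multiplicity}. We say that $n$ is \emph{reciprocal} if
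\begin{equation}\label{E:rec}
\prod_{p\in C^\circ_k}(f,g)_p^{\,n(p)}=1
\end{equation}
for every artinian local ring $R$ over $S$ with algebraically closed residue field $k$, and for all invertible rational functions $f,g$ on $C_R$ that are units at the singular points. Here $(f,g)_p\in R^*$ is the Contou-Carr\`ere symbol at the closed point $p$. The reciprocal multiplicities form a group $\Rec(C/S)$.

\begin{theoremalpha}\label{MainA}(see Theorem \ref{T:core} and \S\ref{s:reductive})
Let $C\to S$ be a family of reduced curves, and let $G$ be a reductive group with $\mathscr D(G)$ simply connected. For every multidegree $\delta$ there is a split exact sequence, functorial in $S$ and in $G$,
$$
0\to\Pic\Bun_{G^\ab}^{\delta}(C/S)\xrightarrow{\ab^*}\Pic\Bun_G^\delta(C/S)\xrightarrow{\lev}Q(G)\otimes\Rec(C/S)\to0.
$$
\end{theoremalpha}

In particular, for $G$ simply connected and almost simple, the relative Picard functor of $\Bun_G(C/S)$ is $Y\mapsto\Rec(C_Y/Y)$. The following cases of Theorem \ref{MainA} were known:
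\begin{itemize}
\item smooth fibres and $G$ simply connected \cite{Fa03};
\item a fixed smooth curve \cite{BH10};
\item smooth fibres over a regular and integral quotient stack over an algebraically closed field \cite[Thm.~B(a)]{FV24};
\item a fixed singular complex curve and $G$ simply connected \cite{BF19}.
\end{itemize}

The next result computes the group $\Rec(C/S)$.

\begin{theoremalpha}\label{MainB}(see \S\ref{S:rec})
Let $C\to S$ be a family of reduced curves.
\begin{enumerate}
\item Constant multiplicities are reciprocal. If $S$ is connected, then $\Rec(C/S)$ is free of finite rank, and it equals $\bbZ$ if some geometric fibre is irreducible.
\item If $S$ is reduced, then every multiplicity is reciprocal.
\item Assume that the fibres are nodal. At a node of a geometric fibre, write the equation of $C$ as $z_1z_2=t$, with $t$ in the completed strict local ring $\cO$ of (an atlas of) $S$. Let $n_1,n_2$ be the values of $n$ on the two branches. Then $n$ is reciprocal if and only if, at every node,
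$$
(1+tx)^{|n_1-n_2|}=1\quad\text{in the polynomial ring }\cO[x].
$$
\end{enumerate}
\end{theoremalpha}

Reciprocity with constant multiplicity is not new; for singular families see also \cite{Osi26}. To illustrate part (3), take two smooth curves meeting in one node, and deform their union over $S=\Spec k[t]/(t^N)$, $N\geq2$, with local equation $z_1z_2=t$. For $G$ simply connected and almost simple we get
$$
\Pic\Bun_G(C/S)=
\begin{cases}
\{(n_1,n_2)\in\bbZ^2:n_1=n_2\}&\text{if }\operatorname{char}k=0,\\
\{(n_1,n_2)\in\bbZ^2:n_1\equiv n_2\bmod p^e\}&\text{if }\operatorname{char}k=p,
\end{cases}
$$
where $p^e$ is the least power of $p$ with $p^e\geq N$.

\medskip

Now let $G$ be any reductive group, with maximal torus $T$, cocharacter lattice $\Lambda$ and set of simple roots $\Delta$. Each $n\in\Rec(C/S)$ gives a \emph{weighted Deligne pairing} $\langle M,N\rangle_n$ of line bundles, which counts the components of the curve with multiplicity $n$ (see Lemma \ref{L:pairing}). For $q\in Q(G)\otimes\Rec(C/S)$ and a line bundle $L$ on $\Bun_T^d(C/S)$, define a line bundle on $\Bun^0_\Gm\times_S\Bun_T^d$ by
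$$
\partial_\alpha(q,L):\ (M,E)\longmapsto L(\alpha^\vee(M)\cdot E)\otimes L(E)^{-1}\otimes\langle M,M\otimes\alpha(E)\rangle_{q(\alpha^\vee)}^{-1}.
$$
Let $J\to S$ be the generalized Jacobian of $C/S$.

\begin{theoremalpha}\label{MainC}(see \S\ref{s:reductive})
Let $C\to S$ be a family of reduced curves, $G$ a reductive group and $\delta$ a multidegree.
\begin{enumerate}
\item A line bundle on $\Bun_G^\delta(C/S)$ is the same as a level $q\in Q(G)\otimes\Rec(C/S)$ together with a $q$-equivariant line bundle (Definition \ref{D:equiv}) on the preimage of $\Bun_G^\delta(C/S)$ in $\Bun_T(C/S)$.
\item Assume that $S$ is reduced or that $J$ is proper over $S$. If $d$ is a multidegree for $T$ lifting $\delta$, then the level and the restriction to $T$ give an exact sequence
\begin{multline*}
0\to\Ext^1_\bbZ\big(\pi_1(G),\Hom_S(J,\Gm)\big)\to\RPic\Bun_G^\delta(C/S)\\
\to\big(Q(G)\otimes\Rec(C/S)\big)\oplus\RPic\Bun_T^d(C/S)\xrightarrow{(\partial_\alpha)}\bigoplus_{\alpha\in\Delta}\Pic\big(\Bun^0_\Gm\times_S\Bun_T^d\big).
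\end{multline*}
\end{enumerate}
\end{theoremalpha}

A lift $d$ always exists \'etale locally on $S$, and it exists globally if the geometric fibres are irreducible. Theorem \ref{MainC} uses neither hypothesis (a) nor hypothesis (b) of \cite{FV24}. It does not have the shape of the push-out formula stated there. In fact, the Pfaffian shows that (b) alone does not imply that formula (see Remark \ref{R:pfaffian}).

\medskip

For a single curve $C$ over $k=\overline k$ the answer is completely explicit. Let $C_v$, $v\in V$, be the normalizations of the irreducible components. Put $A=\prod_vJ(C_v)$, and let $e_v\in\End A$ be the projector onto $J(C_v)$. Let $X$ be the character lattice of $\ker(J\to A)$, and let $c:X\to A^\vee(k)$ be given by pushing out the extension $J$. For a nodal curve, $X$ is the first homology group of the dual graph. We write $\Hom^s$ for the forms that are symmetric with respect to the Rosati involution.

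\begin{theoremalpha}\label{MainD}(see \S\ref{S:fixed})
Let $C$ be a connected reduced projective curve over $k=\overline k$, let $G$ be a reductive group, and let $(d_v)\in\Lambda^V$ lift $\delta\in\pi_1(G)^V$. There is an exact sequence
$$
0\to\Ext^1_\bbZ(\pi_1(G),\ker c)\oplus\Hom(\pi_1(G),\coker c)\to\Pic\Bun_G^\delta(C)\to\NS\to0.
$$
Here $\NS$ is the lattice of triples $(w,b,(q_v))\in\Lambda^*\oplus\Hom^s(\Lambda\otimes\Lambda,\End A)\oplus Q(G)^V$ such that, for all $\alpha\in\Delta$ and $\lambda\in\Lambda$,
\begin{equation}\label{E:NS}
w(\alpha^\vee)=\sum_vq_v(\alpha^\vee)\,\alpha(d_v),\qquad b(\alpha^\vee,\lambda)=\alpha(\lambda)\sum_vq_v(\alpha^\vee)\,e_v.
\end{equation}
\end{theoremalpha}

For smooth $C$ this is the description of the Picard group in \cite{BH10}.

Two limits of these results should be noted. The Picard group for a torus is an input in Theorems \ref{MainA} and \ref{MainC}, as it is in \cite[Thm.~B]{FV24}, and we compute it only for a fixed curve. Also, non-reduced fibres are not treated; the rigidity behind Theorem \ref{MainA} fails for them (see Remark \ref{R:nonreduced}).

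\medskip

Several of our tools come from earlier work. Generation by root elements is used to study $\Bun_G$ in \cite{LS97, Fa03, BF19}. Descent from a group with simply connected derived subgroup is the method of \cite{BLS98, BH10}. The link between symbols and central extensions goes back to \cite{Mat69}, and it is developed for smooth curves in \cite{BD01, TZ21}, where conditions along the coroots also appear. The main new step is the construction of a line bundle from a reciprocal multiplicity. We first construct it over artinian rings, and then prove that the result is algebraic by moving each cluster of colliding poles to the projective line.

\subsection*{Notations}
Schemes and algebraic stacks are locally noetherian. A \emph{reductive group} is a split reductive group scheme over $\bbZ$ with connected fibres; this covers all connected reductive groups over an algebraically closed field.

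A \emph{test ring} is an artinian local ring $R$ with algebraically closed residue field $k$. A \emph{test point} of a stack is a point with values in a test ring. Test points lift along smooth surjective morphisms. Every artinian local ring has a faithfully flat extension which is a test ring. Hence a function on a scheme is determined by its values at test points.

\section{Preliminaries}

\subsection{Families of curves}\label{s:curves}

A \emph{family of reduced curves} is a proper, flat and representable morphism $\pi:C\to S$ whose geometric fibres are connected, reduced and one-dimensional. Locally for the smooth topology of $S$ we can arrange the following.
\begin{itemize}
\item[$(\star)$] $S$ is a connected affine scheme, and there are disjoint sections $p_1,\dots,p_r$ of $C^\circ$, each with a formal coordinate, such that $D=\sum p_i$ is ample.
\end{itemize}
Then $C\setminus D$ is affine, and $D$ meets every irreducible component of every geometric fibre. By Bertini's theorem, every line bundle on $C$ is, \'etale locally on $S$, of the form $\cO(\sum a_ix_i)$ for some sections $x_i$ of $C^\circ$.

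The Picard functor $\Pic_{C/S}$ is representable and smooth over $S$. The line bundles of degree zero on all components form an open subgroup $J$ with connected fibres \cite[\S\S8.3, 8.4, 9.2]{BLR}. The quotient $\cD:=\Pic_{C/S}/J$ is \'etale over $S$. Its fibre at a geometric point $s$ is the free abelian group on the irreducible components of $C_s$.

Let $\Spec R\to S$ be a test point. For a closed point $p\in C_k^\circ$, let $O_p\cong R[[z]]$ be the completed local ring of $C_R$, and let $F_p\cong R((z))$ be its total ring of fractions. Let $A_R$ be the ring of functions on $C_R$ defined outside finitely many smooth points. It is the semilocal ring of $C_R$ at the singular and generic points, and its residue fields are infinite. Condition \eqref{E:rec} is imposed for $f,g\in A_R^*$.

\subsection{Reductive groups}\label{s:groups}

Let $G$ be a reductive group with split maximal torus $T$, cocharacter lattice $\Lambda$, character lattice $\Lambda^*$ and simple roots $\Delta$. Let $\rho:G^\sco\to G$ be the simply connected cover of $\mathscr D(G)$, with maximal torus $T^\sco$. The cocharacter lattice of $T^\sco$ is $\Lambda^\sco=\bigoplus_{\alpha\in\Delta}\bbZ\alpha^\vee$, and $\pi_1(G)=\Lambda/\Lambda^\sco$. The lattice $Q(G)$ has one generator for each almost simple factor of $G^\sco$. It is the \emph{basic form}, which takes the value $1$ on the coroots of long roots.

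The group $H:=G^\sco\rtimes T$ is reductive, with derived subgroup $G^\sco$ and abelianization $T$. It fits in a central extension
\begin{equation}\label{E:H}
1\to T^\sco\xrightarrow{x\mapsto(x^{-1},\rho(x))}H\xrightarrow{(g,t)\mapsto\rho(g)t}G\to1.
\end{equation}

\subsection{The stack of $G$-bundles}\label{s:BunG}

The stack $\Bun_G=\Bun_G(C/S)$ is algebraic \cite[Thm.~1.2]{HR19}. It is smooth over $S$, since coherent cohomology on a curve vanishes in degree two. For the same reason $\Bun_H\to\Bun_G$ is smooth. This map is surjective, because $H^2(C_s,\Gm)=0$ for a geometric point $s$. Twisting through \eqref{E:H} defines an action $(F,P)\mapsto F\cdot P$ of $\Bun_{T^\sco}$ on $\Bun_H$, and
\begin{equation}\label{E:torsor}
\Bun_{T^\sco}\times_S\Bun_H\cong\Bun_H\times_{\Bun_G}\Bun_H.
\end{equation}
So the composite $\Bun_H\to\Bun_T\to\Lambda\otimes\cD$ induces a morphism $\Bun_G\to\pi_1(G)\otimes\cD$.

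A \emph{multidegree} is a section $\delta$ of $\pi_1(G)\otimes\cD$ over $S$, and $\Bun_G^\delta$ is its preimage, an open substack. A union of components is also of this form, over an open part of $\pi_1(G)\otimes\cD$ taken as the new base.

We use the following uniformization theorem \cite[Thm.~1.4]{BF19}.

\begin{fact}\label{F:unif}
Assume $(\star)$ and let $G$ be semisimple and simply connected. For any $S$-scheme $Y$, a $G$-bundle on $C_Y$ is trivial on $(C\setminus D)_Y$ \'etale locally on $Y$.
\end{fact}

\subsection{The Contou-Carr\`ere symbol}\label{s:symbol}

Let $O$ be the completion of a smooth curve over a ring $B$ along a divisor $Z$ that is finite and flat over $B$. Let $F$ be obtained from $O$ by allowing poles along $Z$. For $g\in\GL_r(F)$, the relative determinant of the lattices $gO^r$ and $O^r$ is a graded line bundle on $\Spec B$. These lines form the \emph{determinant extension} of $\GL_r(F)$.

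The graded commutator of two commuting elements is the commutator of their lifts, multiplied by $-1$ if both have odd degree. It commutes with base change and is multiplicative in direct sums \cite[\S\S2--3]{BBE02}. For $r=1$ we denote it by $(f,g)_Z\in B^*$. Over a test ring we thus have $(f,g)_Z=\prod_{p\in Z}(f,g)_p$.

With the appropriate normalization, the local factor is the symbol of \cite{CC94}, by \cite[Thm.~3.4.3]{AP04}. The explicit formula for that symbol gives the following properties.

\begin{fact}\label{F:CC}
Let $R$ be a test ring. The symbol on $R((z))^*\times R((z))^*$ is bimultiplicative, locally constant, functorial in $R$, and trivial on $R[[z]]^*\times R[[z]]^*$. For $R=k$ it is the tame symbol. If $a,b\in R$ and $b$ is nilpotent, then $(1-az,1-bz^{-1})=1-ab$.
\end{fact}

We need the reciprocity law in the following form. The argument is that of Tate, as in \cite{AP04, BBE02}.

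\begin{lem}\label{L:Tate}
Let $R$ be a test ring and $\Sigma$ a finite set. Put $F=\prod_{p\in\Sigma}R((z_p))$ and $O=\prod_{p\in\Sigma}R[[z_p]]$. Let $W\to F$ be a homomorphism of flat $R$-algebras such that $W\otimes_Rk\to(F/O)\otimes_Rk$ has finite-dimensional kernel and cokernel. Then $\prod_{p\in\Sigma}(f,g)_p=1$ for $f,g\in W^*$.
\end{lem}

\begin{proof}
For a lattice $O'\subset F$, the complex $\mathcal K(O')=[W\to F/O']$ is perfect. The relative determinant of $O'$ and $O$ is $\det\mathcal K(O')\otimes\det\mathcal K(O)^{-1}$. Multiplication by $f\in W^*$ identifies $\mathcal K(O)$ with $\mathcal K(fO)$, compatibly with products. Hence the graded determinant extension splits over $W^*$, and its commutator is trivial there.
\end{proof}

\subsection{Loop groups}\label{s:loop}

In this subsection $G$ is semisimple and simply connected. Let $\Gr_G=LG/L^+G$ be its affine Grassmannian over $\bbZ$. The next statement is due to Faltings \cite[Thm.~8, Cor.~12, Thm.~17]{Fa03}. For the functoriality in $G$, which can be checked over one field, see \cite[\S\S4.2--4.4]{BH10}.

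\begin{fact}\label{F:Fal}
\noindent
\begin{enumerate}
\item For every scheme $Y$ we have $\cO(\Gr_G\times Y)=\cO(Y)$ and $\Pic(\Gr_G\times Y)=\Pic Y\oplus H^0(Y,Q(G))$, functorially in $Y$ and in $G$.
\item Every line bundle on $\Gr_G$ is pulled back from $\Bun_G(\bbP^1_\bbZ/\bbZ)$.
\end{enumerate}
\end{fact}

We fix the sign so that, for $\SL_r$, the determinant of cohomology corresponds to the basic form.

From now on let $G$ be almost simple. Let $\cO(1)$ be the line bundle of the basic form, trivialized at the base point. The lifts of elements of $LG$ to $\cO(1)$ form a central extension $\wt{LG}$ of $LG$ by $\Gm$. It has a splitting $s$ over $L^+G$, given by the lifts that respect the trivialization. These objects do not depend on the coordinate. For a test ring $R$ and $F=R((z))$ we write $\wt G(F)=\wt{LG}(R)$.

Let $x_\alpha$ be the root homomorphisms of $G$. Let $A$ be a ring containing a unit $u$ such that $u^2-1$ is a unit. Then
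\begin{equation}\label{E:comm}
x_\alpha(f)=\big[\alpha^\vee(u),\,x_\alpha\big(f/(u^2-1)\big)\big]\qquad(f\in A).
\end{equation}
In a central extension of $G(A)$, let $\wt x_\alpha(f)$ be the commutator of lifts of these two elements. It is preserved by morphisms of extensions. For loop groups we take $u$ in the base ring. There the lifts exist locally on the base, and their commutators glue. For $f,g\in A^*$ put
\begin{gather*}
\wt w_\alpha(f)=\wt x_\alpha(f)\wt x_{-\alpha}(-f^{-1})\wt x_\alpha(f),\qquad\wt h_\alpha(f)=\wt w_\alpha(f)\wt w_\alpha(1)^{-1},\\
c_\alpha(f,g)=\wt h_\alpha(f)\wt h_\alpha(g)\wt h_\alpha(fg)^{-1}.
\end{gather*}
The central element $c_\alpha(f,g)$ is the \emph{Steinberg symbol} of the extension. It is trivial if the extension splits.

\begin{fact}[{\cite{Mat69}, \cite[Thm.~5.3]{St71}, \cite[Thm.~2.13]{St73}}]\label{F:Stein}
Let $A$ be a semilocal ring with infinite residue fields.
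\begin{enumerate}
\item The group $G(A)$ is generated by the elements $x_\alpha(f)$.
\item If $G$ is simply laced of rank at least $5$, then the Steinberg group $\St(A)$ is the universal central extension of $G(A)$, and its kernel is generated by Steinberg symbols.
\end{enumerate}
\end{fact}

Relation \eqref{E:comm} also holds in $\St(A)$. So in case (2) the elements $\wt x_\alpha(f)$ are the images of the Steinberg generators. In particular they are additive in $f$.

\begin{lem}\label{L:Steinberg}
There is a universal sign $\epsilon=\pm1$ such that $c_\alpha(f,g)=(f,g)^\epsilon$ in $\wt G(F)$, for every long root $\alpha$ and all $f,g\in F^*$.
\end{lem}

\begin{proof}
The homomorphism $\SL_2\to G$ attached to $\alpha$ preserves basic forms, so we may assume $G=\SL_2$. Then $\wt G(F)$ is the restriction of the determinant extension of $\GL_2(F)$.

The element $a=\diag(g,1)$ commutes with $\alpha^\vee(u)$. So conjugation by $a$ sends $\wt x_{\pm\alpha}(f)$ to $\wt x_{\pm\alpha}(g^{\pm1}f)$, and $\wt w_\alpha(f)$ to $\wt w_\alpha(fg)$. It therefore sends $\wt h_\alpha(f)$ to
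$$
\wt h_\alpha(fg)\wt h_\alpha(g)^{-1}=c_\alpha(f,g)^{-1}\,\wt h_\alpha(f).
$$
Thus $c_\alpha(f,g)^{-1}$ is the commutator of lifts of $\diag(g,1)$ and $\diag(f,f^{-1})$. The second matrix has degree zero, so this is the graded commutator. Up to the normalization it equals $(g,f)\cdot(1,f^{-1})=(g,f)$.
\end{proof}

\begin{lem}\label{L:approx}
Let $G$ be simply laced of rank at least $5$, and fix roots $\alpha_1,\dots,\alpha_m$. There is an integer $N$ with the following property. Let $h$ be a non-zero-divisor in a ring $O$, and let $f_i,f_i'\in h^{-1}O$ satisfy $f_i'-f_i\in h^NO$. Then
$$
\kappa:=\Big(\prod_ix_{\alpha_i}(f_i)\Big)^{-1}\prod_ix_{\alpha_i}(f_i')\ \in G(O).
$$
If moreover $O=R[[z]]$ and $O[1/h]=R((z))$ for a test ring $R$, then
$$
\prod_i\wt x_{\alpha_i}(f_i')=\prod_i\wt x_{\alpha_i}(f_i)\cdot s(\kappa).
$$
\end{lem}

\begin{proof}
Put $g_i=\prod_{l>i}x_{\alpha_l}(f_l)$ and $k_i=x_{\alpha_i}(f_i'-f_i)$, so that $\kappa=\prod_ig_i^{-1}k_ig_i$. Let $K_r$ be the kernel of $G(O)\to G(O/h^r)$. In a fixed faithful representation, the pole orders of $g_i^{\pm1}$ are bounded in terms of $m$. So there is an $r$, depending only on $G$ and $m$, with $g_i^{-1}K_rg_i\subset G(O)$. Take $N=2r$; the first claim follows.

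Every root is a sum of two roots, so $k_i$ is the commutator of two elements of $K_r$. Hence $\wt g_i^{-1}s(k_i)\wt g_i=s(g_i^{-1}k_ig_i)$ for any lift $\wt g_i$, since both sides are commutators of lifts of the same two elements. Also $\wt x_{\alpha_i}(f_i')=\wt x_{\alpha_i}(f_i)s(k_i)$, by additivity. These two identities give the second claim.
\end{proof}

\section{Reciprocal multiplicities}\label{S:rec}

In this section we prove Theorem \ref{MainB}. We first record how $\Rec$ behaves under smooth base change.

\begin{lem}\label{L:local}
Let $S'\to S$ be smooth and surjective. A multiplicity on $C/S$ is reciprocal if and only if its pull-back to $S'$ is reciprocal. If the geometric fibres of $S'\to S$ are connected, then $\Rec(C_{S'}/S')=\Rec(C/S)$.
\end{lem}

\begin{proof}
Test points of $S$ lift to $S'$, which gives the first claim. In the second situation $C^\circ_{S'}\to C^\circ$ is open and surjective with connected fibres. So its source and target have the same locally constant functions.
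\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
\un{Part (1).} Let $f,g\in A_R^*$. Choose a finite set $\Sigma\subset C_k^\circ$ that meets every component and outside which $f$ and $g$ are units. Lemma \ref{L:Tate} applies to $W=\cO(C_R\setminus\Sigma)$ and shows that constants are reciprocal.

Under $(\star)$, the multiplicity $n$ vanishes on a fibre exactly when all the integers $n(p_i)$ vanish. So the locus in $S$ over which $n$ vanishes is open and closed. If $S$ is connected, $n$ is therefore determined by its restriction to any one geometric fibre. The remaining claims follow.

\un{Part (2).} We may assume $(\star)$. Let $R$ be a test point and $f,g\in A_R^*$. For $N\gg0$ we can write $f=s_1/s_2$ and $g=s_3/s_4$, where the $s_i\in H^0(C_R,\cO(ND))$ do not vanish at the singular and generic points.

Inside the vector bundle $(\pi_*\cO(ND))^{\oplus4}$, let $Y$ be the open set where the zero scheme $Z$ of the product of the four sections is finite and contained in $C^\circ$. Then $Y$ is reduced, and $(s_1,\dots,s_4)$ is a test point of $Y$. Decompose $Z=\coprod Z_j$ so that $n=j$ on $Z_j$. The universal functions $f$ and $g$ give a unit $\prod_j(f,g)_{Z_j}^j$ on $Y$.

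At a geometric point of $Y$, the functions $f$ and $g$ are units above the singular points. So Weil reciprocity on the normalization of each component shows that this unit has value $1$ there. As $Y$ is reduced, the unit is $1$. Evaluating it at our test point gives \eqref{E:rec}.

\un{Part (3).} We may assume that $S$ is a scheme. Fix a test point $R$. At a node $e$ of $C_k$, the completed local ring is $O_e=R[[z_1,z_2]]/(z_1z_2-t)$ with $t$ nilpotent. It maps continuously to $R((z_1))$ by $z_2\mapsto t/z_1$, and similarly to $R((z_2))$. Let $(f,g)_{e,1}$ and $(f,g)_{e,2}$ be the two resulting symbols.

Apply Lemma \ref{L:Tate} to a small affine open subset of each irreducible component, taking for $\Sigma$ its complement in the normalization of that component of $C_k$. We obtain
$$
\prod_{p\in C_k^\circ}(f,g)_p^{n(p)}=\prod_e(f,g)_{e,1}^{-n_{e,1}}(f,g)_{e,2}^{-n_{e,2}}\qquad(f,g\in A_R^*).
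$$
The group $A_R^*$ is dense in $\prod_eO_e^*$, and the symbols are locally constant. So \eqref{E:rec} holds over $R$ if and only if, at each node, $(f,g)_{e,1}^{n_1}(f,g)_{e,2}^{n_2}=1$ for all $f,g\in O_e^*$.

By part (1) this holds when $n$ is constant. The condition therefore reads $(f,g)_{e,1}^m=1$, with $m=|n_1-n_2|$. Modulo $t$, both $f$ and $g$ are invertible power series in $z_1$, so $(f,g)_{e,1}\in1+tR$. Conversely, $(1+az_1,1-z_2)_{e,1}=1+at$ for all $a\in R$, by Fact \ref{F:CC}. Hence the condition says that $(1+at)^m=1$ for all $a\in R$.

Since $k$ is infinite, this means that $(1+tx)^m=1$ in $R[x]$. Every test point centred at a given geometric point factors through its completed strict local ring $\cO$, and these test points detect the vanishing of elements of $\cO$. This gives the stated criterion.
\end{proof}

\section{The Picard group of $\Bun_G^\delta(C/S)$}

Throughout this section $C\to S$ is a family of reduced curves and $G$ is a reductive group.

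\subsection{The level}

Let $\cN$ be a line bundle on $\Bun_G^\delta$, and let $(P,p)$ be a point of $\Bun_G^\delta\times_SC^\circ$ with values in a scheme $Y$. \'Etale locally on $Y$, choose a formal coordinate at $p$ and a trivialization of $P$ on the formal disc. Regluing $P$ by loops in $G^\sco$ gives a morphism $\Gr_{G^\sco}\times Y\to\Bun_G^\delta$. By Fact \ref{F:Fal}, the pull-back of $\cN$ has a class in $H^0(Y,Q(G))$.

A change of the choices acts by an automorphism of the Grassmannian of each almost simple factor. Such an automorphism preserves the ample generator, so the class does not change. We obtain a locally constant function
$$
\lev(\cN):\Bun_G^\delta\times_SC^\circ\to Q(G),
$$
which is functorial in $S$ and in $G$. Once the geometric fibres over $S$ are known to be connected, it is a function on $C^\circ$.

For a $G^\ab$-bundle $\xi$ on $C$, let $\cX_\xi$ be the stack of $G$-bundles $P$ with an isomorphism $\ab(P)\cong\xi$. It is smooth over $S$. It has a section, because the surjection of tori $T\to G^\ab$ splits. The level of a line bundle on $\cX_\xi$ is defined in the same way.

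\subsection{Groups with simply connected derived subgroup}

\begin{teo}\label{T:core}
Assume that $\mathscr D(G)$ is simply connected, and let $\xi$ be a $G^\ab$-bundle on $C$.
\begin{enumerate}
\item The direct image of $\cO_{\cX_\xi}$ is $\cO_S$, and this remains true after any base change. In particular the geometric fibres of $\cX_\xi\to S$ are connected.
\item The level induces an isomorphism $\RPic\cX_\xi\cong Q(G)\otimes\Rec(C/S)$.
\end{enumerate}
\end{teo}

\begin{proof}
Part (1) is local on $S$. Granting it, $\RPic\cX_\xi$ is the group of line bundles trivialized along a section. These have no non-trivial automorphisms, so they form a sheaf for the smooth topology of $S$. By Lemma \ref{L:local}, part (2) is then local on $S$ too.

In Steps 1--3 we assume $(\star)$ and that $G$ is simply connected and almost simple. Thus $\cX_\xi=\Bun_G$ and $Q(G)=\bbZ$.

\medskip
\un{Step 1:} Line bundles as splittings.

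Let $\Gr_D=\prod_i\Gr_G$, a product over $S$, classify $G$-bundles with a trivialization outside $D$. Let $\Gamma_D$ be the group functor $Y\mapsto G((C\setminus D)_Y)$. By Fact \ref{F:unif} we have $\Bun_G=[\Gamma_D\backslash\Gr_D]$ in the \'etale topology. Together with Fact \ref{F:Fal}(1), this proves (1).

For a multiplicity $n$, put $\cO(n)=\boxtimes_i\cO(n(p_i))$. The lifts of elements of $\Gamma_D$ to $\cO(n)$ form a central extension
\begin{equation}\label{E:ext}
1\to\Gm\to\wt\Gamma_{D,n}\to\Gamma_D\to1.
\end{equation}
Consider a line bundle of level $n$, trivialized at the trivial $G$-bundle. By Fact \ref{F:Fal}(1), its pull-back to $\Gr_D$ is canonically $\cO(n)$. Conversely, a line bundle with pull-back $\cO(n)$ has level $n$ along $D$. It then has level $n$ everywhere, because $D$ meets all components of all fibres. So trivialized line bundles of level $n$ correspond bijectively to splittings of \eqref{E:ext}.

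\medskip
\un{Step 2:} There is at most one splitting, and if there is one then $n$ is reciprocal.

Let $R$ be a test point of $S$. Consider the triples $(\gamma,(\wt\gamma_p)_{p\in C_k^\circ},a)$, where $\gamma\in G(A_R)$, $a\in R^*$, and $\wt\gamma_p\in\wt G(F_p)$ is a lift of $\gamma$ that equals $s(\gamma)$ for almost all $p$. Let $\wt G_n(A_R)$ be the quotient of this group by the central subgroup of triples $(1,(a_p),\prod_pa_p^{-n(p)})$. It is a central extension of $G(A_R)$ by $R^*$. By Lemma \ref{L:Steinberg}, its Steinberg symbol for a long root is
\begin{equation}\label{E:globalsymbol}
c_\alpha(f,g)=\prod_p(f,g)_p^{\epsilon\,n(p)}.
\end{equation}
By \eqref{E:comm}, any splitting $\sigma_R$ of $\wt G_n(A_R)$ satisfies
\begin{equation}\label{E:sigma}
\sigma_R(\gamma)=(\gamma,(w_p)_p,1),\qquad\text{where }\gamma=\prod_ix_{\alpha_i}(f_i)\text{ and }w_p=\prod_i\wt x_{\alpha_i}(f_i)\in\wt G(F_p).
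\end{equation}
By Fact \ref{F:Stein}(1), there is therefore at most one such $\sigma_R$.

Let $D'\supset D_R$ be a union of disjoint sections of $C_R^\circ$. The restriction of $\wt G_n(A_R)$ to $G(C_R\setminus D')$ is $\wt\Gamma_{D',n}(R)$. A trivialized line bundle of level $n$ splits all these extensions. The splittings are compatible, since the inclusions $\Gr_{D'}\subset\Gr_{D''}$ commute with the maps to $\Bun_G$. As $G(A_R)$ is the union of the groups $G(C_R\setminus D')$, we get a splitting $\sigma_R$.

Now \eqref{E:globalsymbol} shows that $n$ is reciprocal. Moreover two splittings of \eqref{E:ext} agree at all test points, so they are equal.

\medskip
\un{Step 3:} If $n$ is reciprocal, then a splitting exists.

The group $G$ maps to a simply connected, simply laced, almost simple group of rank at least $5$, in such a way that the basic form pulls back to the basic form. Indeed, one can use the standard inclusions
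$$
\SL_r,\ \Sp_{2r}\subset\SL_N,\qquad\Spin_r\subset\Spin_{2N}\ (r\geq7),\qquad G_2\subset\Spin_8,\qquad F_4\subset E_6.
$$
Line bundles pull back with the same level. So we may assume that $G$ is simply laced of rank at least $5$.

For every test point $R$, the homomorphism $\St(A_R)\to\wt G_n(A_R)$ kills the symbols, by \eqref{E:globalsymbol}. By Fact \ref{F:Stein}(2), the splitting $\sigma_R$ exists. It is now enough to prove the following.

\smallskip
\un{Claim:} Let $Y$ be an $S$-scheme and $\gamma\in\Gamma_D(Y)$. \'Etale locally on $Y$, there is a lift $\wt\gamma\in\wt\Gamma_{D,n}(Y)$ whose value at each test point $R$ of $Y$ is $\sigma_R(\gamma)$.
\smallskip

Indeed, such lifts are unique. Hence they glue, they are functorial in $Y$, and they are multiplicative in $\gamma$.

To prove the Claim, first let $B$ be a strict local ring of $Y$. Apply Fact \ref{F:Stein}(1) to the semilocal ring of $C_B$ at the non-smooth and generic points of the closed fibre. This gives
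$$
\gamma=\prod_{i=1}^mx_{\alpha_i}(f_i),\qquad f_i\in H^0(C_B,\cO(Z)).
$$
Here $Z\supset D$ is the zero scheme of a section of a power of $\cO(D)$ that does not vanish at those points. Thus $Z$ is finite and flat over $B$, and it lies in $C_B^\circ$.

Write $Z=\coprod Z_j$ with each $Z_j$ local. On $Z_j$ the multiplicity has a constant value $n_j$, and $D_j:=D\cap Z_j$ is either one section or empty. If $D_j$ is empty, we take the loop group at $D_j$ to be trivial and its central extension to be $\Gm$.

Choose an \'etale map $z$ from a neighbourhood of $Z_j$ to $\bbA^1_B$. The residue field of $B$ is separably closed, so $z$ induces an isomorphism of residue fields at the closed point of $Z_j$. Hence $z$ embeds $Z_j$ as the zero scheme of a monic polynomial $h_j$. It also identifies the completion $O_j$ of $C_B$ along $Z_j$ with the $h_j$-adic completion of $B[z]$. Finally, choose $u\in B^*$ with $u^2-1\in B^*$. All these data descend to an affine \'etale neighbourhood in $Y$. From now on $\Spec B$ denotes that neighbourhood.

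Take $N$ as in Lemma \ref{L:approx}. Choose $f_{ij}\in h_j^{-1}B[z]$ with $f_{ij}-f_i\in h_j^NO_j$, and put
$$
\gamma_j=\prod_ix_{\alpha_i}(f_{ij})\in G(B[z,1/h_j]),\qquad\kappa_j=\gamma^{-1}\gamma_j\in G(O_j).
$$
The element $\gamma_j=\gamma\kappa_j$ has poles along $Z_j$ only at $D_j$. Since $B[z,1/h_j]\cap O_j=B[z]$, it lies in $G(\bbA^1_B\setminus D_j)$.

Apply Step 1 to the curve $\bbP^1_B$, the divisor $D_j+\infty$ and the multiplicity $1$. By Fact \ref{F:Fal}(2), the corresponding extension has a splitting $\sigma'$. In the central extension of the loop group at $\infty$ we have the lift $\omega_j=\prod_i\wt x_{\alpha_i}(f_{ij})$ of $\gamma_j$. So there is a unique lift $\theta_j$ of $\gamma_j$ at $D_j$ with $\sigma'(\gamma_j)=\theta_j\otimes\omega_j$. Put
$$
\wt\gamma_j=\theta_j\,s(\kappa_j)^{-1},\qquad\wt\gamma=\bigotimes_j\wt\gamma_j^{\otimes n_j}.
$$
Each $\wt\gamma_j$ lifts $\gamma$ at $D_j$, so $\wt\gamma\in\wt\Gamma_{D,n}(B)$ lifts $\gamma$.

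It remains to evaluate $\wt\gamma$ at a test point $B\to R$. For a point $p$ of $Z_{j,R}$, put $w_p=\prod_i\wt x_{\alpha_i}(f_i)$ and $w_p'=\prod_i\wt x_{\alpha_i}(f_{ij})$ in $\wt G(F_p)$. Formula \eqref{E:sigma} on $\bbP^1_R$ gives
$$
\theta_j=w'_{D_j}\cdot\prod_{p\in Z_j\setminus D_j}w_p'\,s(\gamma_j)^{-1}.
$$
The factors in the last product are scalars, and $w'_{D_j}$ is omitted if $D_j$ is empty. By Lemma \ref{L:approx} we have $w_p'=w_p\,s(\kappa_j)$ for every $p\in Z_j$. Therefore
$$
\wt\gamma_j=w_{D_j}\cdot\prod_{p\in Z_j\setminus D_j}w_p\,s(\gamma)^{-1}.
$$
At the points $p\notin Z$ we have $w_p=s(\gamma)$. So formula \eqref{E:sigma} on $C_R$ shows that $\wt\gamma=\sigma_R(\gamma)$. This proves the Claim, and with it the Theorem for almost simple groups.

\medskip
\un{Step 4:} The case of trivial $\xi$.

Here $\cX_\xi=\Bun_{\mathscr D(G)}$. We have $\Bun_{G_1\times G_2}(C/S)=\Bun_{G_1}(C_{S'}/S')$ with $S'=\Bun_{G_2}(C/S)$. So the Theorem follows from Lemma \ref{L:local}, by induction on the number of almost simple factors.

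\medskip
\un{Step 5:} The general case.

Locally on $S$ we have $\xi\cong\cO(\sum\lambda_ix_i)$, where the $\lambda_i$ are cocharacters of $G^\ab$ and the $x_i$ are sections of $C^\circ$. It thus suffices to pass from $\xi$ to $\xi'=\xi(\lambda p)$, for a section $p$ with a formal coordinate $z$ and for $S$ connected.

Let $\cX_\xi^p\to\cX_\xi$ be the bundle of Borel reductions at $p$. In the extended affine Weyl group, the stabilizer of the fundamental alcove maps isomorphically to $\pi_1(G)=\pi_1(G^\ab)$. Its elements are represented by elements of $G(\bbZ[z^{\pm1}])$ that normalize the Iwahori subgroup. Regluing at $p$ by a suitable one gives an isomorphism
$$
\cX_\xi^p\cong\cX_{\xi'}^p
$$
which does not change the bundles outside $p$. Since a flag bundle has the same functions as its base, (1) passes from $\xi$ to $\xi'$.

As $\mathscr D(G)$ is simply connected, its fundamental weights extend to characters of $T$. Their line bundles at $p$ give a decomposition $\RPic\cX_\xi^p=\RPic\cX_\xi\oplus\bbZ^\Delta$, and likewise for $\xi'$. Line bundles on $\cX^p_\xi$ have a level on $C^\circ\setminus p$. This level vanishes on $\bbZ^\Delta$ and is preserved by the isomorphism above.

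A locally constant function on $C^\circ$ is determined by its restriction to $C^\circ\setminus p$. So the level maps for $\xi$ and $\xi'$ have the same image. Their kernels $K_\xi$ and $K_{\xi'}$ satisfy $K_\xi\oplus\bbZ^\Delta\cong K_{\xi'}\oplus\bbZ^\Delta$. Hence $K_\xi=0$ implies $K_{\xi'}=0$.
\end{proof}

\begin{rmk}\label{R:nonreduced}
For connected $S$, Theorem \ref{T:core} shows that $\RPic\Bun_{\SL_2}$ injects into the Picard group of any geometric fibre. This fails for non-reduced curves.

Let $\operatorname{char}k\neq2$, $S=\Spec k[\eta]/(\eta^2)$ and $C=\bbP^1_S\times_k\Spec k[\varepsilon]/(\varepsilon^2)$. Let $\nu_0,\nu_1:\bbP^1_S\to C$ be given by $\varepsilon\mapsto0$ and $\varepsilon\mapsto\eta$. The line bundle $V\mapsto\det R\Gamma(\nu_1^*V)\otimes\det R\Gamma(\nu_0^*V)^{-1}$ is trivial on the closed fibre. However, the automorphism $\diag(1+\varepsilon,1-\varepsilon)$ of $\cO(1)\oplus\cO(-1)$ acts on it by $(1+\eta)^2\neq1$.
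\end{rmk}

\subsection{Reductive groups}\label{s:reductive}

\begin{proof}[Proof of Theorem \ref{MainA}]
Let $S'=\Bun^\delta_{G^\ab}(C/S)$, and let $\xi$ be the universal bundle on $C_{S'}$. Then $\Bun_G^\delta(C/S)=\cX_\xi$, and $S'\to S$ is smooth and surjective with connected geometric fibres. Apply Theorem \ref{T:core} over $S'$, together with Lemma \ref{L:local}. The section of $\cX_\xi\to S'$ shows that $\ab^*$ is split injective.
\end{proof}

Let $n\in\Rec(C/S)$. By Theorem \ref{T:core} over $\Bun_\Gm$, there is a unique line bundle $\Theta_n$ of level $n$ on $\Bun_{\GL_2}$ that is trivialized along $N\mapsto N\oplus\cO$.

\begin{defin}
The \emph{weighted Deligne pairing} of line bundles $M,N$ on $C_Y$ is the line bundle $\langle M,N\rangle_n:=\Theta_n(N\oplus M^{-1})$ on $Y$.
\end{defin}

It is additive in $n$, and $\langle\cO,N\rangle_n$ is trivial. The next Lemma explains the name.

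\begin{lem}\label{L:pairing}
\noindent
\begin{enumerate}
\item Let $\nu:C'\to C$ be a finite morphism of families of reduced curves. Assume that, over $C^\circ$, it is an isomorphism onto an open and closed subset, with characteristic function $n$. Then $n$ is reciprocal, and $\langle M,N\rangle_n$ is the Deligne pairing $\langle\nu^*M,\nu^*N\rangle$ of $C'/S$.
\item For any $n\in\Rec(C/S)$ and any section $p$ of $C^\circ$, we have $\langle M(p),N\rangle_n\cong\langle M,N\rangle_n\otimes(p^*N)^{n(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathsf d$ be the determinant of cohomology of $C'/S$. The line bundle
$$
V\mapsto\mathsf d(\nu^*V)\otimes\mathsf d(\nu^*\det V)^{-1}\otimes\mathsf d(\cO)^{-1}
$$
has level $n$ and is trivial at $N\oplus\cO$. So it is $\Theta_n$. Its value at $N\oplus M^{-1}$ is $\langle\nu^*M^{-1},\nu^*N\rangle^{-1}$.

(2) The formula holds for the ordinary Deligne pairing. So we may subtract a constant from $n$ and assume $n(p)=0$. Consider the $\bbP^1$-bundle over $\Bun_{\GL_2}$ of subsheaves $V'\subset V$ of colength one at $p$. On each fibre, the map to $V'$ factors through the Grassmannian of $\SL_2$ at $p$. Hence $\Theta_n(V')\otimes\Theta_n(V)^{-1}$ is trivial on the fibres and descends to $\Bun_{\GL_2}$.

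The descended line bundle has level zero, so it comes from $\Bun_\Gm$. It is trivial along $N(-p)\oplus\cO\subset N\oplus\cO$, and hence trivial. Now apply this to $N\oplus M^{-1}(-p)\subset N\oplus M^{-1}$.
\end{proof}

Let $G$ be any reductive group, and let $H$ be as in \eqref{E:H}. The maximal torus $T^\sco\times T\subset H$ gives a morphism $j:\Bun_{T^\sco}\times_S\Bun_T\to\Bun_H$. We abbreviate $\rho(F)\cdot E$ to $FE$. Then
$$
\ab(j(F,E))=E,\qquad\ab(F\cdot P)=F\,\ab(P),\qquad F\cdot j(F'F,E)=j(F',FE).
$$
For $q\in Q(G)\otimes\Rec(C/S)$, let $\Theta_q$ be the line bundle of level $q$ on $\Bun_H$ that is trivialized along $E\mapsto j(1,E)$. Put $\theta_q=j^*\Theta_q$. For a simple root $\alpha$ we have
\begin{equation}\label{E:theta}
\theta_q(\alpha^\vee(M),E)\cong\langle M,M\otimes\alpha(E)\rangle_{q(\alpha^\vee)}.
\end{equation}
To see this, map the subgroup $\SL_2\rtimes T\subset H$ attached to $\alpha$ to $\GL_2$ by $(g,t)\mapsto g\diag(\alpha(t),1)$. The pull-backs of $\Theta_q$ and of $\Theta_{q(\alpha^\vee)}$ to $\Bun_{\SL_2\rtimes T}$ have the same level and are trivial along $\Bun_T$. So they agree. The image of $j(\alpha^\vee(M),E)$ is $(M\otimes\alpha(E))\oplus M^{-1}$, which gives \eqref{E:theta}.

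We will use the following consequence of Theorem \ref{T:core}.
\begin{itemize}
\item[$(\dagger)$] If two line bundles on $\cX_\xi$ have the same level, then restriction to a section is a bijection on isomorphisms between them.
\end{itemize}
Apply this to the group $T^\sco\times H$, over the base $\Bun_{T^\sco}\times_S\Bun_T$. It gives a unique isomorphism
\begin{equation}\label{E:tau}
\Theta_q(F\cdot P)\otimes\theta_q(F,\ab(P))\cong\Theta_q(P)
\end{equation}
that is the obvious one at $P=j(F,E)$. Its value at $P=j(F'F,E)$ is an isomorphism
$$
\beta:\theta_q(F',FE)\otimes\theta_q(F,E)\cong\theta_q(F'F,E).
$$
By \eqref{E:theta} and $\beta$, the line bundle $\theta_q$ is a product of weighted Deligne pairings.

Fix a multidegree $\delta$. Let $(\cF,\cV)$ be one of the following pairs:
\begin{enumerate}[(i)]
\item $\cF=\Bun_{T^\sco}$, and $\cV\subset\Bun_T$ is the preimage of $\Bun_G^\delta$;
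\item $\cF=\Bun^0_{T^\sco}$ and $\cV=\Bun_T^d$, for a lift $d$ of $\delta$.
\end{enumerate}

\begin{defin}\label{D:equiv}
A \emph{$q$-equivariant line bundle} on $\cV$ is a line bundle $L$ together with an isomorphism $\phi_{F,E}:L(FE)\to\theta_q(F,E)\otimes L(E)$ on $\cF\times_S\cV$ such that
\begin{equation}\label{E:cocycle}
\phi_{F'F,E}=(\beta\otimes1)\circ(1\otimes\phi_{F,E})\circ\phi_{F',FE}.
\end{equation}
\end{defin}

Case (i) of the next Theorem is Theorem \ref{MainC}(1).

\begin{teo}\label{T:descent}
The geometric fibres of $\Bun_G^\delta\to S$ are connected, and the level of every line bundle on $\Bun_G^\delta$ lies in $Q(G)\otimes\Rec(C/S)$. For $q$ in this group, restriction to $\cV$ is an equivalence from the groupoid of line bundles of level $q$ to the groupoid of $q$-equivariant line bundles.
\end{teo}

\begin{proof}
Let $\cX\subset\Bun_H$ be the preimage of $\cV$ under $\ab$. It is a stack of the form $\cX_\xi$ over the base $\cV$. By \S\ref{s:BunG}, the morphism $\cX\to\Bun_G^\delta$ is smooth and surjective, and $\cX\times_{\Bun_G}\cX=\cF\times_S\cX$. Over a geometric point of $S$ we can use case (ii), where $\cX$ is connected by Theorem \ref{T:core}(1). This proves the first claim. The second follows from Theorem \ref{T:core}(2) and Lemma \ref{L:local}.

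A line bundle of level $q$ on $\Bun_G^\delta$ is the same as a line bundle $\cN$ of level $q$ on $\cX$ with an isomorphism $\psi_{F,P}:\cN(F\cdot P)\to\cN(P)$ satisfying
\begin{equation}\label{E:psi}
\psi_{F'F,P}=\psi_{F,P}\circ\psi_{F',F\cdot P}.
\end{equation}
By $(\dagger)$ we have canonically $\cN=\Theta_q\otimes\ab^*L$, where $L(E)=\cN(j(1,E))$ is the restriction to $\cV$.

Again by $(\dagger)$, giving $\psi$ is equivalent to giving its restriction to $P=j(F,E)$. That restriction is an isomorphism $\phi$ as in Definition \ref{D:equiv}, and $\psi$ is recovered as $1\otimes\phi$ followed by \eqref{E:tau}. Finally, \eqref{E:psi} can be checked on the section $P=j(F'F,E)$, where it becomes \eqref{E:cocycle}.
\end{proof}

\begin{lem}\label{L:Rosenlicht}
Assume that $S$ is reduced or that $J$ is proper over $S$. Let $T'$ be a split torus with cocharacter lattice $\Lambda'$, and let $Y\to S$ be smooth and surjective with connected geometric fibres. Then a unit $a$ on $\Bun^0_{T'}\times_SY$ with $a(1,y)=1$ is the pull-back of a homomorphism $\Lambda'\otimes J\to\Gm$ over $S$.
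\end{lem}

\begin{proof}
Functions on the gerbe $\Bun^0_{T'}$ are functions on $\Lambda'\otimes J$. If $J$ is proper, then $a=1$. If $S$ is reduced, the identities $a(F,y)=a(F,y')$ and $a(FF',y)=a(F,y)a(F',y)$ can be checked at geometric points. There they follow from Rosenlicht's lemma \cite{Ro61}: a unit on a product of two irreducible varieties is a product of units on the factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainC}(2)]
We use Theorem \ref{T:descent} in case (ii), and we put $K=\Hom_S(J,\Gm)$.

\un{Step 1:} The image.

We have $\cF=\prod_{\alpha\in\Delta}\Bun^0_\Gm$. By \eqref{E:theta} and $\beta$, all the $\partial_\alpha(q,L)$ are trivial if and only if some isomorphism $\phi$ exists, or equivalently some isomorphism $\psi$.

Given such a $\psi$, divide it by the unit $\psi_{1,P}$, so that $\psi_{1,P}=\mathrm{id}$. The ratio of the two sides of \eqref{E:psi} is then a unit that equals $1$ when $F'=1$ and when $F=1$. By Lemma \ref{L:Rosenlicht} it depends only on $F'$, so it is $1$. Hence $(q,L)$ comes from a line bundle on $\Bun_G^\delta$.

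\un{Step 2:} The kernel.

Modulo $\Pic S$, an element of the kernel has $q=0$ and $L=\cO$. By Lemma \ref{L:Rosenlicht}, the possible $\phi$ are exactly the characters $\chi\in\Hom_S(\Lambda^\sco\otimes J,\Gm)=\Hom(\Lambda^\sco,K)$.

The class of $\chi$ in $\RPic\Bun_G^\delta$ vanishes if and only if the pull-back to $\cV$ of some line bundle on $S$ has a nowhere vanishing section $\sigma$ with $\sigma(FE)=\chi(F)\sigma(E)$. Given such a $\sigma$, Lemma \ref{L:Rosenlicht} shows that $\sigma(FE)/\sigma(E)$, for $F\in\Bun^0_T$, is a character of $\Lambda\otimes J$. This character pulls back to $\chi$.

Conversely, suppose that $\chi$ comes from a character of $\Lambda\otimes J$. The stack $\cV$ is a gerbe over a torsor under $\Lambda\otimes J$. Pushing out this torsor along the character gives the required line bundle and section. The kernel is therefore
$$
\coker\big(\Hom(\Lambda,K)\to\Hom(\Lambda^\sco,K)\big)=\Ext^1_\bbZ(\pi_1(G),K).\qedhere
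$$
\end{proof}

\begin{rmk}\label{R:pfaffian}
Let $C/S$ be smooth, with a line bundle $\vartheta$ whose square is $\omega_{C/S}$ modulo $\Pic S$. Let $G=\SO_{2r}$ with $r\geq3$, let $\chi_1,\dots,\chi_r$ be the standard characters of $T$, and let $q$ be the basic form. Put $L(E)=\bigotimes_i\mathsf d(\chi_i(E)\otimes\vartheta)$, where $\mathsf d$ is the determinant of cohomology. The standard identities
$$
\mathsf d(M\otimes N)\otimes\mathsf d(\cO)\cong\mathsf d(M)\otimes\mathsf d(N)\otimes\langle M,N\rangle,\qquad\mathsf d(M)^2\cong\mathsf d(\cO)^2\otimes\langle M,M\otimes\omega_{C/S}^{-1}\rangle
$$
show that every $\partial_\alpha(q,L)$ is trivial. So $L$ extends to $\Bun_G^\delta$; this recovers the Pfaffian of \cite{LS97}. In positive genus the bilinear form of $L$ is $\sum\chi_i\otimes\chi_i$, which is odd. Hence this line bundle is not in the image of the transgression map of \cite{FV24}, even modulo $\Pic S$.

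Hypothesis (b) of \cite[Thm.~B]{FV24} asks that the geometric generic Jacobian have endomorphism ring $\bbZ$, that $\Pic C\to\Pic_{C/S}(S)$ be onto, and that $J(S)$ be torsion-free. Let $S\to\mathcal M_{g,1}$, $g\geq2$, be the connected cover of odd theta characteristics over $\mathbb C$. The first two conditions hold, since the family has general moduli and a section. The monodromy group contains $-1$, so a torsion section of $J$ is killed by $2$. Modulo $2$, it contains the transvections along the vectors on which the odd quadratic form is $1$, and these vectors span. So the third condition holds too. Thus (b), as stated in the January 2024 version of \cite{FV24}, does not imply the push-out formula.
\end{rmk}

\section{The Picard group for a fixed singular curve}\label{S:fixed}

Let $S=\Spec k$ with $k=\overline k$, and use the notation of Theorem \ref{MainD}. Put $K=\ker c$ and $P=\coker c$. The lattice $X$ is the group of extensions of $A$ by $\Gm$ equipped with a splitting over $J$, and $c$ forgets the splitting. In particular $K=\Hom(J,\Gm)$. The group $P$ is divisible, being a quotient of $A^\vee(k)$.

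We first treat tori. For $\chi\in\Lambda^*$, let $\cL_\chi$ be the associated line bundle on $C\times\Bun_T$.

\begin{lem}\label{L:torus}
There is an exact sequence
$$
0\to\Hom(\Lambda,P)\to\Pic\Bun_T^d(C)\xrightarrow{(w,b)}\Lambda^*\oplus\Hom^s(\Lambda\otimes\Lambda,\End A)\to0,
$$
which is functorial in $T$ and invariant under translation by $\Bun_T^0(k)$. The Deligne pairing on $C_v$ of $\cL_\chi$ and $\cL_\mu$ has
$$
w=\mu(d_v)\chi+\chi(d_v)\mu,\qquad b=(\chi\otimes\mu+\mu\otimes\chi)\,e_v.
$$
\end{lem}

\begin{proof}
Let $w$ be the weight for the automorphism group $T$. For $p\in C(k)$, the line bundle $\cL_\chi|_p$ has weight $\chi$. After choosing a base point, the line bundles of weight zero are the line bundles on $\Lambda\otimes J$.

The morphism $\Lambda\otimes J\to\Lambda\otimes A$ is a torsor under the product of a torus and a split unipotent group. So pull-back along it is surjective on Picard groups, and its kernel is the image of $\Hom(\Lambda,X)$ in $\Pic^0(\Lambda\otimes A)=\Hom(\Lambda,A^\vee(k))$. Moreover $\NS(\Lambda\otimes A)=\Hom^s(\Lambda\otimes\Lambda,\End A)$, by \cite[Cor.~3.1.3]{BH10}. Defining $b(L)$ as the class of $L\otimes(\cL_{w(L)}|_p)^{-1}$ gives the exact sequence.

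If $p$ and $p'$ lie on a common component, then $\cL_\chi|_p\otimes\cL_\chi|_{p'}^{-1}$ comes from $\Pic^0(\Lambda\otimes A)$. As $C$ is connected, $b$ does not depend on $p$. The last claim is therefore the pull-back of the corresponding formula for the smooth curve $C_v$ \cite[Prop.~4.1.2]{FV22}; we fix the sign of $b$ by that formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainD}]
By Theorem \ref{MainB}(2), $\Rec(C/k)=\bbZ^V$. By Lemma \ref{L:pairing}(1), $\langle-,-\rangle_n$ is the product of the $n_v$-th powers of the Deligne pairings on the curves $C_v$.

\un{Step 1:} The quotient $\NS$.

Let $L\in\Pic\Bun_T^d$ have invariants $(w,b)$, and let $q=(q_v)$. We apply Lemma \ref{L:torus} to the torus $\Gm\times T$ and the line bundle $\partial_\alpha(q,L)$. Its weight is
$$
\Big(w(\alpha^\vee)-\sum_vq_v(\alpha^\vee)\alpha(d_v),\ 0\Big)\in\bbZ\oplus\Lambda^*.
$$
Its bilinear form, evaluated on $(a,\lambda)$ and $(a',\lambda')$, is
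$$
b(\lambda+a\alpha^\vee,\lambda'+a'\alpha^\vee)-b(\lambda,\lambda')-\big(2aa'+a\alpha(\lambda')+a'\alpha(\lambda)\big)\sum_vq_v(\alpha^\vee)e_v.
$$
These two invariants vanish exactly when \eqref{E:NS} holds for $\alpha$. In that case $\partial_\alpha(q,L)$ lies in $\Hom(\bbZ\oplus\Lambda,P)$. It is trivial along $M=\cO$, so it lies in the summand $P$.

On the subgroup $\Hom(\Lambda,P)$, the map $(\partial_\alpha)$ is restriction to $\Hom(\Lambda^\sco,P)=P^\Delta$. This is surjective because $P$ is divisible, and its kernel is $\Hom(\pi_1(G),P)$. By Theorem \ref{MainC}(2), the map $\Pic\Bun_G^\delta\to\NS$ is therefore surjective, and its kernel $\Pi$ fits in an exact sequence
\begin{equation}\label{E:Pi}
0\to\Ext^1_\bbZ(\pi_1(G),K)\to\Pi\to\Hom(\pi_1(G),P)\to0.
\end{equation}

\un{Step 2:} The sequence \eqref{E:Pi} splits.

Consider a morphism of complexes $[\Lambda^\sco\to\Lambda]\to[X\xrightarrow{c}A^\vee(k)]$, in degrees $-1$ and $0$. It gives an extension $L$ of $\Lambda\otimes J$ by $\Gm$ together with a splitting over $\Lambda^\sco\otimes J$. This is a $0$-equivariant line bundle, so it defines an element of $\Pi$. A null-homotopy gives a compatible splitting of $L$ itself, and then the element is zero. We obtain a homomorphism
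$$
\Hom_{D(\bbZ)}\big(\pi_1(G),[X\to A^\vee(k)]\big)\to\Pi.
$$
Its source is also an extension of $\Hom(\pi_1(G),P)$ by $\Ext^1_\bbZ(\pi_1(G),K)$. By construction, the homomorphism induces the identity on both, up to sign. So it is an isomorphism. In the derived category of abelian groups we have $[X\to A^\vee(k)]\cong K[1]\oplus P$, which splits the extension.
\end{proof}

\begin{ese}
Let $G=\PGL_r$ with $r$ invertible in $k$, let $\delta=(\delta_v)\in(\bbZ/r\bbZ)^V$, and let $g_v$ be the genus of $C_v$. Theorem \ref{MainD} gives
$$
\Pic\Bun^\delta_{\PGL_r}(C)\cong(\bbZ/r\bbZ)^{2\sum g_v+\rk X}\oplus\Big\{(n_v)\in\bbZ^V:\ r\mid n_v\text{ if }g_v>0,\ \ \sum_vn_v\delta_v=0\Big\}.
$$
The last condition couples the components. For instance, let $r=2$, let $C$ be two lines meeting in a point, and let $\delta=(1,1)$. Then the level $(1,1)$ occurs, although on each line separately only even levels do.
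\end{ese}

\begin{thebibliography}{BBE02}

\bibitem[AP04]{AP04} G.~W. Anderson and F.~Pablos Romo. Simple proofs of classical explicit reciprocity laws on curves using determinant groupoids over an artinian local ring. \emph{Comm. Algebra}, 32:79--102, 2004.

\bibitem[BBE02]{BBE02} A.~Beilinson, S.~Bloch, and H.~Esnault. $\varepsilon$-factors for Gauss--Manin determinants. \emph{Mosc. Math. J.}, 2:477--532, 2002.

\bibitem[BD01]{BD01} J.-L. Brylinski and P.~Deligne. Central extensions of reductive groups by $K_2$. \emph{Publ. Math. IH\'ES}, 94:5--85, 2001.

\bibitem[BF19]{BF19} P.~Belkale and N.~Fakhruddin. Triviality properties of principal bundles on singular curves. \emph{Algebr. Geom.}, 6:234--259, 2019. arXiv:1509.06425.

\bibitem[BH10]{BH10} I.~Biswas and N.~Hoffmann. The line bundles on moduli stacks of principal bundles on a curve. \emph{Doc. Math.}, 15:35--72, 2010.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud. \emph{N\'eron models}. Springer, 1990.

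\bibitem[BLS98]{BLS98} A.~Beauville, Y.~Laszlo, and C.~Sorger. The Picard group of the moduli of $G$-bundles on a curve. \emph{Compositio Math.}, 112:183--216, 1998.

\bibitem[CC94]{CC94} C.~Contou-Carr\`ere. Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e. \emph{C. R. Acad. Sci. Paris S\'er. I}, 318:743--746, 1994.

\bibitem[Fal03]{Fa03} G.~Faltings. Algebraic loop groups and moduli spaces of bundles. \emph{J. Eur. Math. Soc.}, 5:41--68, 2003.

\bibitem[Fri18]{Fri18} R.~Fringuelli. The Picard group of the universal moduli space of vector bundles on stable curves. \emph{Adv. Math.}, 336:477--557, 2018.

\bibitem[FV22]{FV22} R.~Fringuelli and F.~Viviani. The Picard group of the universal moduli stack of principal bundles on pointed smooth curves. \emph{J. Topol.}, 15:2065--2142, 2022.

\bibitem[FV24]{FV24} R.~Fringuelli and F.~Viviani. The line bundles on the moduli stack of principal bundles on families of curves. Preprint arXiv:2401.02204, January 2024.

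\bibitem[HR19]{HR19} J.~Hall and D.~Rydh. Coherent Tannaka duality and algebraicity of Hom-stacks. \emph{Algebra Number Theory}, 13:1633--1675, 2019.

\bibitem[LS97]{LS97} Y.~Laszlo and C.~Sorger. The line bundles on the moduli of parabolic $G$-bundles over curves and their sections. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 30:499--525, 1997.

\bibitem[Mat69]{Mat69} H.~Matsumoto. Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:1--62, 1969.

\bibitem[MV14]{MV14} M.~Melo and F.~Viviani. The Picard group of the compactified universal Jacobian. \emph{Doc. Math.}, 19:457--507, 2014.

\bibitem[Osi26]{Osi26} D.~V. Osipov. Contou-Carr\`ere symbol, Deligne pairing and quintets. Preprint arXiv:2607.14405, 2026.

\bibitem[Ros61]{Ro61} M.~Rosenlicht. Toroidal algebraic groups. \emph{Proc. Amer. Math. Soc.}, 12:984--988, 1961.

\bibitem[Ste71]{St71} M.~R. Stein. Generators, relations and coverings of Chevalley groups over commutative rings. \emph{Amer. J. Math.}, 93:965--1004, 1971.

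\bibitem[Ste73]{St73} M.~R. Stein. Surjective stability in dimension $0$ for $K_2$ and related functors. \emph{Trans. Amer. Math. Soc.}, 178:165--191, 1973.

\bibitem[Tel98]{Tel98} C.~Teleman. Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve. \emph{Invent. Math.}, 134:1--57, 1998.

\bibitem[TZ21]{TZ21} J.~Tao and Y.~Zhao. Extensions by $\mathbf K_2$ and factorization line bundles. \emph{Math. Ann.}, 381:769--805, 2021. arXiv:1901.08760.

\end{thebibliography}
\end{document}
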